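\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}
\def\I{\mathcal{I}}
\def\fW{\mathfrak{W}}
\def\bC{\overline{C}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Def}{Def}

\begin{document}

\title[Smoothings below the Castelnuovo line]{Smoothings of surfaces with T-singularities below the Castelnuovo line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
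We prove that a KSBA surface with only T-singularities and $K^2<3p_g-7$ has a $\Q$-Gorenstein smoothing if and only if it carries an involution which acts as $-1$ on the holomorphic $2$-forms and satisfies a parity condition at its fixed non-Du Val points. Such a criterion was known on the Noether line $K^2=2p_g-4$, and it fails on the Castelnuovo line $K^2=3p_g-7$. We deduce that no small surface, in the sense of Monreal, Negrete and Urz\'ua, is smoothable in this range. We also list the non-Du Val singularities of the log terminal degenerations of surfaces with $K^2=2p_g-3$ and $p_g\geq 5$. Exactly four Wahl singularities occur for each $p_g$.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{T-singularity} is a Du Val singularity or a cyclic quotient singularity $\frac{1}{dn^2}(1,dna-1)$ with $\gcd(a,n)=1$ and \textit{index} $n\geq 2$. The latter is a \textit{Wahl singularity} if $d=1$. These are the log terminal singularities which appear on limits of smooth surfaces in the Koll\'ar--Shepherd-Barron--Alexeev (KSBA) moduli space \cite{KSB88}. Throughout, $W$ is a complex projective surface with only T-singularities and $K_W$ ample, and \textit{smoothable} means $\Q$-Gorenstein smoothable. Although its singularities are smoothable, $W$ often is not.

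Monreal, Negrete and Urz\'ua \cite{MNU} classified the non-Gorenstein $W$ on the Noether line $K^2=2p_g-4$. They are all birational to elliptic surfaces. Either two sections are contracted, as in the examples of Lee and Park \cite{LP11}, or the only contracted horizontal curve is one section, and then $W$ is called \textit{small}. They proved that the small ones are not smoothable for $p_g\geq 10$. Akaike, Enokizono, Hattori and Koto \cite{AEHK} settled smoothability on this line for every $p_g$, even for log canonical singularities, in terms of what they call a good involution; the case $p_g=3$ is in \cite{ESU24}. On the next line $K^2=2p_g-3$, apart from results for $p_g\leq 4$ such as \cite{R14}, Ciliberto and Pardini \cite{CP25} treated one singularity of index $2$ when $p_g\geq 15$. Both \cite{MNU} and \cite{AEHK} leave that line for future work.

In this paper we solve the smoothing problem in the whole region below the Castelnuovo line. The answer uses the following notion. Let $P\in W$ be a singular point of index $n\geq 1$ fixed by an involution $\iota$. Its index one cover is a hypersurface $U=\{g=0\}\subset\C^3$. The lifts of $\langle\iota\rangle$ to $U$ form a group $G\supset\mu_n$ of order $2n$. We may assume that $G$ acts linearly and that $g$ is an eigenfunction.

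\begin{definition}
The involution $\iota$ is \textit{even at $P$} if $g$ is $G$-invariant. It is \textit{admissible} if it acts as $-1$ on $H^0(W,K_W)$ and is even at all of its fixed non-Du Val points.
\end{definition}

\begin{theorem}[Subsection \ref{proofmain}]\label{main1}
Assume $K_W^2<3p_g(W)-7$. Then $W$ is smoothable if and only if it has an admissible involution.
\end{theorem}

Nothing is assumed about the size of $p_g$, the irregularity, the number of singularities, or the Kodaira dimension of a resolution. The inequality is optimal.

\begin{example}
Rana \cite{R14} considers double covers of a quadric on which a conic splits into two $(-4)$-curves. Contracting one of them gives a surface $W$ with $K_W^2=5$ and $p_g=4$, which she proves to be smoothable. The covering involution exchanges the two curves, so $W$ has no admissible involution. Here $K_W^2=3p_g-7$.
\end{example}

Admissible involutions impose strong restrictions in the elliptic case.

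\begin{theorem}[Theorems \ref{main1}, \ref{elliptic}]\label{main2}
Let $W$ be smoothable with $K_W^2<3p_g(W)-7$, and suppose that its minimal resolution is not of general type. Then the resolution is elliptic, the exceptional divisor meets a general fiber in two points, and the admissible involution exchanges them. In particular, no small surface in this range is smoothable.
\end{theorem}

On the Noether line this recovers the nonsmoothability of small surfaces for $p_g\geq4$, without using their classification. On the next line we obtain an explicit list. We write $2^k$ for $k$ consecutive $2$s in a Hirzebruch--Jung continued fraction, and we put
\[
\begin{array}{ll}
\mathbf a_1=[p_g+2,2^{p_g-2}],\quad \mathbf a_2=[p_g+1,3,2^{p_g-2}] & (\text{index } p_g),\\
\mathbf b=[2,p_g+1,2^{p_g-4},3] & (\text{index } 2p_g-3),\\
\mathbf c=[2p_g,2^{2p_g-4}] & (\text{index } 2p_g-2),\\
\mathbf i_1=[4],\quad \mathbf i_e=[3,2^{e-2},3]\ \text{ for } e\geq 2 & (\text{index } 2).
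\end{array}
\]

\begin{theorem}[Section \ref{s5}]\label{main3}
Let $W$ be smoothable with $K_W^2=2p_g-3$ and $p_g\geq5$. Then its non-Du Val singularities consist of some of the items in one of the following rows, where $d\in\{1,2\}$:
\begin{itemize}
\item[(1)] a pair of $\mathbf a_d$; \ a pair of $\mathbf b$; \ one $\mathbf i_e$.
\item[(2)] a pair of $\mathbf a_d$; \ one $\mathbf c$.
\end{itemize}
For every $p_g\geq5$, every such choice occurs, taking $e=1$. Thus the Wahl singularities on these surfaces are exactly $\mathbf i_1$, $\mathbf a_1$, $\mathbf b$ and $\mathbf c$.
\end{theorem}

\begin{remark}
We do not determine the largest possible $e$, nor do we list the nonsmoothable surfaces with $K^2=2p_g-3$. Quintic surfaces lie on the Castelnuovo line and are not covered.
\end{remark}

As in \cite{MNU,AEHK}, we work on the quotient $V=W/\iota$ with its branch curve $B$, but we do not classify the pairs $(V,B)$. An obstruction to deforming $(W,\iota)$ is dual to a tensor on $V$ with logarithmic poles along $B$. When $K_V\cdot B\leq-4$, it vanishes by Miyaoka's theorem on foliations and a Hodge index argument in the style of Ramanujam and Reider. Otherwise, a deformation of $V$ alone shows that $W$ has a pencil of curves of genus $1$ or $2$, and we conclude with apolarity of binary forms.

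\tableofcontents

\section{An inequality for the exceptional configuration}

We recall the standard facts on \textit{T-chains}, the exceptional divisors in minimal resolutions of non-Du Val T-singularities (see \cite[Section 3]{KSB88}, \cite[Section 2]{MNU}).

\begin{proposition}\label{chains}
Let $T=[e_1,\ldots,e_l]$ be the T-chain of $\frac{1}{dn^2}(1,dna-1)$.
\begin{itemize}
\item[(i)] If $n=2$, then $T=\mathbf i_d$. All other T-chains come from these by repeating the steps $[e_1,\ldots,e_l]\mapsto[2,e_1,\ldots,e_l+1]$ and $[e_1+1,\ldots,e_l,2]$. Exactly one of their ends is a $2$.
\item[(ii)] We have $K\cdot T\geq2$, with equality only for $n=2$. Contracting $T$ increases $K^2$ by $K\cdot T-1$.
\item[(iii)] Let $v_0,\ldots,v_{l+1}\in\Z^2$ be the vectors of the toric resolution, so that $v_{i-1}+v_{i+1}=e_iv_i$. Then $v_{l+1}-v_0$ is $dn$ times a primitive vector. There is an integral linear form $w$ with $w(v_0)=w(v_{l+1})=n$ and $\min w(v_i)=1$, and the $i$-th curve has log discrepancy $\ell_i=w(v_i)/n$.
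\end{itemize}
\end{proposition}

Let $\phi\colon X\to W$ be the minimal resolution and $\pi\colon X\to S$ a minimal model. Let $C\subset X$ be the sum of the T-chains, and $\bC=\pi_*C$. We write $\phi^*K_W=K_X+\Delta$, so $\Delta$ has support $C$ and coefficients $1-\ell_i$. We have $e_i\ell_i=\ell_{i-1}+\ell_{i+1}\leq 2$. By convexity, either $\ell_i=1/n$ or one of $\ell_{i\pm1}$ is smaller than $\ell_i$. Therefore
\begin{equation}\label{coef}
1-\ell_i\geq\max\{1/2,\,1-2/e_i\}\qquad\text{if } e_i\geq3 .
\end{equation}

Factor $\pi$ into blow-ups $X_i\to X_{i-1}$ with exceptional curves $E_i$, and let $C_i,\Delta_i$ be the images of $C,\Delta$ in $X_i$. Since $K_{X_i}+\Delta_i$ is nef, $\Delta_{i-1}$ has multiplicity at least $1$ at the center. Hence $C_{i-1}$ has multiplicity $m_i\geq2$ there. The next result is a variant of the inequality in \cite[Section 2]{MNU}. We denote by $b_0$ the number of connected components.

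\begin{proposition}\label{ineq}
We have $K_W^2\geq K_S^2+K_S\cdot\bC-b_0(\bC)$. Equality holds if and only if, for every $i$, either $E_i\subset C_i$ and $m_i=2$, or $E_i\not\subset C_i$ and $E_i$ meets $m_i$ distinct connected components of $C_i$. This is the case if $\bC$ has simple normal crossings and no cycles.
\end{proposition}

\begin{proof}
Consider $K_{X_i}\cdot(K_{X_i}+C_i)-b_0(C_i)$. On $X$ it equals $K_W^2$, by Proposition \ref{chains}(ii). The $i$-th blow-up increases it by $m_i-2$ if $E_i\subset C_i$, and by $m_i-1-b_0(C_i)+b_0(C_{i-1})\geq0$ otherwise.
\end{proof}

\begin{corollary}[cf. \cite{MNU}]\label{two}
Assume $K_W^2<3p_g-7$ and that $S$ is not of general type. Then $q(S)=0$, there is an elliptic fibration $S\to\P^1$ with general fiber $F$, every connected component of $\bC$ contains a horizontal curve, and $1\leq C\cdot F\leq2$.
\end{corollary}

\begin{proof}
As $p_g\geq3$, the surface $S$ is elliptic. As $K_W$ is big, some rational curve in $C$ is horizontal. So the base is $\P^1$, $q=0$, and $K_S\equiv cF$ with $c\geq p_g-1$. A vertical connected component of $\bC$ would be a proper part of a fiber. The part $\Delta'$ of $\pi_*\Delta$ on it would satisfy $0\leq(K_S+\pi_*\Delta)\cdot\Delta'=\Delta'^2<0$. Hence $b_0(\bC)\leq C\cdot F$, and Proposition \ref{ineq} gives $K_W^2\geq(p_g-2)\,C\cdot F$.
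\end{proof}

\section{Involutions and their quotients}

We will use the theorem of Castelnuovo and Beauville \cite[Section 5]{B79}: the canonical map of a minimal surface of general type with $K^2<3p_g-7$ has degree $2$ onto a birationally ruled surface.

\subsection{Involutions on singularities}

We keep the notation $P,U,g,G$ of the introduction, and let $\omega_U$ be the residue of $dx\,dy\,dz/g$. For Du Val points compare with \cite{C87}.

\begin{lemma}\label{local}
\begin{itemize}
\item[(a)] If $\iota$ is even at $P$, then $g=t$ defines an equivariant $\Q$-Gorenstein smoothing. If $n\geq2$ and $\iota$ is not even at $P$, then there is no such smoothing.
\item[(b)] Suppose $\iota$ is even at $P$ and fixes a curve through $P$ pointwise. Then exactly one element $\tau\neq1$ of $G$ fixes a curve of $U$ pointwise. It is central, of the form $(\xi_1,\xi_2,\zeta)\mapsto(\xi_1,\xi_2,-\zeta)$.
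\item[(c)] Suppose $\iota$ is not even at $P$, and either $n=1$ or $\iota$ fixes a curve through $P$ pointwise. Then $g=xy-z^{2j+1}$ in coordinates where a lift of $\iota$ is $(-x,y,-z)$. In particular $n$ is odd. If $n=1$, then $g=tz$ is an equivariant smoothing.
\end{itemize}
\end{lemma}

\begin{proof}
For $n\geq2$ we have $g=xy-z^{dn}$ and $\mu_n$ has weights $(1,-1,a)$. So $\mu_n$ fixes $g$ and acts freely on $\C^3\setminus\{0\}$.

(a) The first claim is clear. An equivariant $\Q$-Gorenstein deformation is the quotient of a family $\{g_t=0\}$, where $g_t$ has the same character as $g$. If this character is not trivial, then $g_t(0)=0$ and a point of index $n$ persists.

(b) Such an element $\tau$ has order $2$ and multiplies $\omega_U$ by $-1$. Since it fixes $g$, we have $\det\tau=-1$, so it is a reflection. A product of two of them lies in $\mu_n$ and fixes a line, so it is trivial.

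(c) There is a lift $\tau$ of order $2$ with $\tau^*g=-g$. As $g$ is irreducible of multiplicity $2$, the eigenvalues of $\tau$ are $-1,1,-1$, and the quadratic part of $g$ can be written as $xy$. Now apply the equivariant splitting lemma.
\end{proof}

\subsection{The quotient surface}

From here to the end of Subsection \ref{vanishing}, \textit{we assume that $K_W^2<3p_g-7$ and that $\iota$ is admissible.} Let $\rho\colon W\to V$ be the quotient, $R\subset W$ the fixed curve, and $B$ its image. Write $\rho_*\O_W=\O_V\oplus\O_V(-L)$, so that $B\sim2L$, and define the Weil divisors
\[D=K_V+L,\qquad Z=K_V+2D.\]
Then $K_W=\rho^*D$, so $D$ is ample and $K_W^2=2D^2$. Moreover
\begin{equation}\label{split}
\rho_*\O_W(jK_W)=\O_V(jD)\oplus\O_V\big(K_V+(j-1)D\big),
\end{equation}
where $\iota$ acts by $(-1)^j$ and $(-1)^{j+1}$ respectively. We put
\[\chi_0=\chi(\O_V)\leq1,\qquad p=\chi(D)=\chi(\O_W)-\chi_0,\qquad\delta=-K_V\cdot D.\]

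\begin{lemma}\label{irr}
We have $p_g-1\leq p\leq p_g$, and so $K_W^2\leq3p-5$.
\end{lemma}

\begin{proof}
The number $p_g-p$ is the dimension of the space of anti-invariant $1$-forms on $S$. Suppose it is at least $2$. Then $S$ is of general type by Corollary \ref{two}. There are no invariant $2$-forms, so by the Castelnuovo--de Franchis theorem these $1$-forms come from a fibration $S\to T$ with $b=g(T)\geq2$, and $\iota$ acts nontrivially on $T$. The canonical map has degree $2$ and factors through $\iota$, so it is birational on a general fiber. Hence the fibers are nonhyperelliptic of genus $g\geq3$, and the slope is at least $3$ (\cite{X87} for $g\geq4$, \cite{K91} for $g=3$). As $q\leq b+g$, we get
\[K_W^2\geq K_S^2\geq3\chi(\O_S)+5(g-1)(b-1)\geq3p_g-2,\]
a contradiction.
\end{proof}

Let $V'$ be a projective surface with quotient singularities. We call a rational section $\eta$ of $\Omega^1_{V'}\otimes\omega_{V'}$ \textit{logarithmic} if it lies in $\Omega^1_Y(\log E)\otimes\omega_Y$ at the generic point of every curve $E$ on every resolution $Y\to V'$. This holds if $\eta$ becomes holomorphic on a smooth finite cover of a neighborhood of each point. Indeed, if $E'$ is a divisor over that cover which dominates $E$, then $\Omega^1(\log E)\otimes\omega(E)$ pulls back generically to $\Omega^1(\log E')\otimes\omega(E')$, and $\eta$ vanishes along $E'$ as a section of the latter.

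\begin{lemma}\label{fol}
Let $\eta\neq0$ be logarithmic, with polar curve $B'\subset V'$.
\begin{itemize}
\item[(a)] The foliation defined by $\eta$ is not a pencil of rational curves.
\item[(b)] We have $(2K_{V'}+B')\cdot H\geq0$ for every ample $H$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Otherwise $\eta=dt\otimes\psi$ on a ruled resolution, with $t$ a function on the base. As $\eta$ is logarithmic, the $2$-form $\psi$ has no horizontal poles. Then it gives a nonzero holomorphic $1$-form on a general fiber $\P^1$.

(b) The canonical divisor of the foliation on $V'$ is at most $2K_{V'}+B'$. By Miyaoka's theorem \cite[Chapter 7]{Br15}, a foliation on a smooth projective surface whose canonical divisor is not pseudo-effective is a pencil of rational curves. Apply this on a resolution, and use (a).
\end{proof}

\begin{proposition}\label{quot}
There is an integer $k\geq0$ such that, for all $j\in\Z$,
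\begin{equation}\label{RR}
\chi(jD)=\chi_0+\tfrac12(j^2D^2+j\delta)-\tfrac14\epsilon_jk,
\end{equation}
where $\epsilon_j\in\{0,1\}$ is the parity of $j$. We have $0<\delta\leq p$, and at least one of the following holds:
\begin{itemize}
\item[(i)] $K_V\cdot B\leq-4$.
\item[(ii)] $\delta=p\geq9$, $K_W^2\geq22$, $\chi(L)\geq10$, and every point of $V$ lies on a curve of $D$-degree at most $1$.
\end{itemize}
\end{proposition}

\begin{proof}
\textit{Local deformations.} Let $Q\in V$ be singular. By Lemma \ref{local}, the germ of $W$ along $\rho^{-1}(Q)$ has an equivariant $\Q$-Gorenstein smoothing. Its quotient deforms $(Q\in V)$ to a surface with $k_Q$ nodes and no other singularities. The divisor $D$ extends to a $\Q$-Cartier divisor, which on the general fiber fails to be Cartier exactly at the nodes. By \eqref{split}, the sheaves of all its multiples commute with restriction to fibers.

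\textit{Globalization.} Let $V'$ be projective with a Weil divisor $D'$, and suppose that each singular point of $V'$, with the class of $D'$, is one of these germs. Assume $K_{V'}\cdot H<0$ for some ample $H$. Then $H^2(\O_{V'})=0$. Also $H^2(T_{V'})=0$, since it is dual to $H^0((\Omega^1_{V'}\otimes\omega_{V'})^{\vee\vee})$, which vanishes by Lemma \ref{fol}(b). The obstructions to gluing the local deformations lie in $H^2(T_{V'})$ (cf. \cite[Section 3]{HP10}). Those to gluing the extensions of $\O(D')$, or to lifting an ample line bundle, lie in $H^2(\O_{V'})$. We obtain a projective deformation over $\C[[t]]$ with the prescribed local structure. In it $\chi(jD')$, $D'^2$ and $K_{V'}\cdot D'$ are constant.

\textit{Riemann--Roch.} The correction term at $Q$ in the Riemann--Roch formula for $jD$ depends only on the local divisor class \cite{Bl95}. Write the germ as $\C^2/G_Q$, and take for $V'$ the surface $\P^2/G_Q$ with its singularities at infinity resolved. Comparing the two fibers shows that the correction term is $-\epsilon_jk_Q/4$. This proves \eqref{RR} with $k=\sum k_Q$. For $j=1$ it gives
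\begin{equation}\label{delta}
\delta=2p-2\chi_0-D^2+k/2,
\end{equation}
which is positive by Lemma \ref{irr}. For $j=-1$, duality and Kawamata--Viehweg vanishing give $h^0(K_V+D)=p-\delta$, so $\delta\leq p$.

\textit{Deforming $V$.} As $\delta>0$, we may take $V'=V$. Let $(V_t,D_t)$ be the geometric generic fiber, $K_t$ its canonical divisor, and $\kappa=K_t^2$. It has $k$ nodes and $D_t$ is ample. A divisorial sheaf on the total space restricts on $V$ to a subsheaf of finite colength of its reflexive hull. Applying this to $L$ and to the multiples of $K_V$, we get
\begin{equation}\label{semi}
\chi(L)\geq\chi(D_t-K_t)=p+\delta+\kappa,\qquad K_V\cdot B=-2(\delta+K_V^2)\leq-2(\delta+\kappa).
\end{equation}
Assume that (i) fails. Then the integer $\delta+\kappa$ is at most $1$.

We run the $(K_t+D_t)$-MMP. A contracted curve $E$ comes from a $(-1)$-curve on the minimal resolution, so $K_t\cdot E=-1$ and $D_t\cdot E=\frac12$. Thus $E$ passes through a node. Since $E^2<0$, it meets the $(-2)$-curves just once. So $E^2=-\frac12$ and $E$ contracts to a smooth point. This step is $(K_t+2D_t)$-trivial, keeps $D_t$ ample, and increases $(K_t+D_t)^2$ by $\frac12$. There are at most $k$ steps.

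If we end with a nef adjoint divisor or with Picard number one, then $(K_t+D_t)^2\geq-k/2$. By \eqref{delta} and Lemma \ref{irr},
\[\delta+\kappa\geq3\delta-D^2-k/2=6p-6\chi_0-2K_W^2+k\geq4,\]
a contradiction. So we end with a ruling whose fibers have $D_t$-degree $1$. They specialize to the curves required in (ii). Moreover $p-\delta=h^0(K_t+D_t)=0$ and $(K_t+2D_t)^2=0$, which give $\delta+\kappa=5p-2K_W^2$. Hence $5p-1\leq2K_W^2\leq6p-10$, and the rest of (ii) follows from \eqref{semi}.
\end{proof}

\subsection{Elliptic surfaces}

\begin{theorem}\label{elliptic}
If $S$ is not of general type, then $C$ meets a general elliptic fiber $F$ in two points, and $\iota$ exchanges them.
\end{theorem}

\begin{proof}
By Corollary \ref{two} we have $\chi_0=1$ and $p=p_g$. Since $\iota$ acts as $-1$ on $H^0(K_S)$, it preserves $F$ and changes the sign of a holomorphic $1$-form $\omega_F$. A section of $jK_W$ restricts to $\varphi\,\omega_F^j$, where $\varphi$ has poles of order at most $j-1$ on $C\cap F$. From \eqref{delta} and $\delta\leq p_g$ we get $K_W^2\geq2p_g-4$, and so $p_g\geq4$.

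Suppose $C\cdot F=1$. For $j=3$ every such $\varphi$ is invariant, so $h^0(Z)=0$ by \eqref{split}. But $h^0(Z)=\chi(-2D)=1+K_W^2-\delta\geq p_g-3>0$.

Suppose that $C\cap F$ consists of two fixed points. For $j=2$ an invariant $\varphi$ is constant, so $|2D|$ is composed with the elliptic pencil. Its dimension is $K_W^2+\delta$, by \eqref{RR} and vanishing on $W$. Horizontal curves of $C$ have self-intersection at most $-(p_g+1)$. So \eqref{coef} gives
\[2K_W^2\geq(K_W^2+\delta)\,\Delta\cdot F\geq2(K_W^2+\delta)\frac{p_g-1}{p_g+1},\]
that is, $2K_W^2\geq\delta(p_g-1)$. Now $K_W^2\leq3p_g-8$, and $\delta\geq p_g/2+2$ by \eqref{delta}. We obtain $p_g^2-9p_g+28\leq0$, which is impossible.
\end{proof}

\section{Complex smoothings}

\subsection{Obstructions and residues}

Let $\fW$ be the index one covering stack of $W$, with charts $[U/\mu_n]$. The $\Q$-Gorenstein deformations of $W$ are the deformations of $\fW$ \cite[Section 3]{H04}. Their tangent and obstruction spaces are $\Ext^1(\Omega^1_\fW,\O_\fW)$ and $\Ext^2(\Omega^1_\fW,\O_\fW)$. For the space $\Def^\iota(W)$ of equivariant deformations one takes the invariant parts, marked by $+$.

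Let $\Sigma$ be the set of singular points of $W$ which are not on $R$, or have index at least $3$, or are Du Val points where $\iota$ is not even. Choose at most one singular point $P\notin\Sigma$. Let $\I\subset\O_\fW$ be the Jacobian ideal of $g$ at the points of $\Sigma$, the maximal ideal of the chart at $P$, and trivial elsewhere.

\begin{lemma}\label{def}
Suppose $\Hom(\I,\Omega^1_\fW\otimes\omega_\fW)^+=0$. Then $\Def^\iota(W)$ is smooth. Moreover, the map which records the equivariant deformation of the germ along $\Sigma$, and the constant term of the deformed equation at $P$, is a submersion.
\end{lemma}

\begin{proof}
By Serre duality on $\fW$ \cite{N08}, we have $\Ext^2(\Omega^1_\fW,\I)^+=0$. As $\Omega^1_\fW$ has projective dimension at most one, $\Ext^2(\Omega^1_\fW,\O/\I)=0$. So the obstruction space vanishes, and the tangent space surjects onto $\Ext^1(\Omega^1_\fW,\O/\I)^+$. This is the space of equivariant first order deformations of the equations $g$ modulo $\I$.
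\end{proof}

Let $\eta\in\Hom(\I,\Omega^1_\fW\otimes\omega_\fW)^+$. It is an invariant tensor on the smooth locus of $W$, and it is holomorphic on the orbifold charts by Hartogs' theorem. So it descends to a logarithmic section of $\Omega^1_V\otimes\omega_V$ with poles only on $B$. At a general point of $B=\{b=0\}$ we write $\eta=\frac{db}{b}\otimes\gamma$ plus a regular term, and we call $\beta=\gamma|_B$ the \textit{residue}. We say that $\beta$ \textit{lifts} at a point of $B$ if near that point it is the restriction of a section of $\omega_V$.

\begin{lemma}\label{res}
The residue lifts at every point other than $\rho(P)$. At $\rho(P)$, the product $\varphi\beta$ lifts for every $\varphi$ in the maximal ideal, and some such $\varphi$ has total vanishing order at most $3$ on the branches of $B$.
\end{lemma}

\begin{proof}
Consider first a point of $\Sigma\cap R$, with orbifold chart $\C^2_{u,v}$. The lifts of $\iota$ are diagonal. For Du Val points this follows from Lemma \ref{local}(c). For $n\geq3$ it holds because $(dna-1)^2\not\equiv1$ modulo $dn^2$. So the preimage of $R$ is one axis or, only when $n\geq3$, both axes.

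If it is $\{u=0\}$, the coefficient of $du/u$ in $\eta$ is an invariant holomorphic $2$-form which lifts $2\beta$. If it is $\{uv=0\}$, invariance under the two reflections gives
\[\eta=\Big(a_1\frac{du}{u}+a_2\frac{dv}{v}\Big)\otimes\theta,\qquad\theta=uv\,du\wedge dv,\]
with $a_i$ holomorphic and $a_i\theta$ invariant. The form $\theta$ has weight $2dna\not\equiv0$ modulo $dn^2$, so $a_i(0,0)=0$. Then $(a_1(0,v)+a_2(u,0))\theta$ lifts $2\beta$.

At any other point of $R$ we use the coordinates of Lemma \ref{local}(b); smooth points are handled in the same way. There $\eta$, or $\varphi\eta$ at $P$, has the form $(a_1d\xi_1+a_2d\xi_2+a\,d\zeta)\otimes\omega_U$ with holomorphic coefficients. After averaging over $G$, the function $\zeta$ divides $a_1$ and $a_2$, and $\frac12a\zeta\omega_U$ is an invariant $2$-form. It is the required lift.

Finally, $P$ has index $n\leq2$, and $B$ is isomorphic to $\{g(\xi_1,\xi_2,0)=0\}/\mu_n$ there. If $n=1$, this plane curve has multiplicity at most $3$ because $U$ is Du Val, and we take a general linear form $\varphi(\xi_1,\xi_2)$. If $n=2$, it has multiplicity $2$ because $U$ is of type A, and we take a general quadratic form.
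\end{proof}

\subsection{Vanishing of the obstructions}\label{vanishing}

We follow the alternatives in Proposition \ref{quot}.

\begin{proposition}\label{van1}
If $K_V\cdot B\leq-4$, then $\eta=0$.
\end{proposition}

\begin{proof}
Suppose $\eta\neq0$. Write $K=K_V$ and $B=B'+B''$, where $B'$ is the polar curve of $\eta$. The local lifts of $\beta$ vanish on $B''$. So, for $N$ sufficiently divisible, $\beta^N$ is a rational section of the line bundle $N(K-B'')$ on the normalization of $B'$. It is nonzero on each component and has at most $3N$ poles, by Lemma \ref{res}. Hence
\[(K-B'')\cdot B'\geq-3.\]
Put $M=B''-B'-K$. Since $B-K=2D-3K$, we have
\[M^2=(B-K)^2+4(K-B'')\cdot B'\geq4D^2+3\delta-\tfrac92K\cdot B-12>4D^2.\]
We also have $B''\cdot(K+B')=K\cdot B-(K-B'')\cdot B'<0$. In particular $B''\neq0$, and
\[0<2D\cdot B''=2B''\cdot(K+B')+B''^2-B'\cdot B''\]
shows that $B''^2>0$. Thus $M\cdot B''>0$, and $M$ lies in the positive cone. The Hodge index theorem now gives $2D^2<M\cdot D=2D^2+3\delta-2B'\cdot D$. Therefore $(2K+B')\cdot D<-\delta/2<0$, against Lemma \ref{fol}(b).
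\end{proof}

In the remaining cases we will have a ruling $f\colon Y\to T$, where $Y\to V$ is birational and an isomorphism near $\rho(P)$. We also write $f$ for a general fiber. Let $B_Y$ be the strict transform of $B$, and let $t_0\in T$ be the image of $\rho(P)$, or any point if no $P$ was chosen. Sections of $\omega_V$ are regular on $Y$, since $V$ has rational singularities. By Lemma \ref{res}, we can compose multiplication by $\beta$ with the connecting map and the trace, $f_*(\omega_Y(B_Y)/\omega_Y)\to R^1f_*\omega_Y\to\omega_T$, to obtain
\[\lambda\colon f_*\O_Y(B_Y)\to\omega_T(t_0).\]

Let $t$ be a nonconstant function on $T$. Choose a coordinate $x$ on the generic fiber such that $\infty\notin B_Y$, and let $b(x)$ be an equation of $B_Y$, with roots $x_i$. Then $\eta=(\frac{h}{b}dx+*\,dt)\otimes(dx\wedge dt)$ for a polynomial $h(x)$. By Lemma \ref{fol}(a), \textit{it suffices to prove $h=0$.} On the generic fiber, the sections of $\O(B_Y)$ are the $s/b$ with $\deg s\leq\deg b$, and the trace is a sum of residues:
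\[\lambda(s)=\sum_i\frac{h(x_i)s(x_i)}{b'(x_i)^2}\,dt.\]
Let $\mathcal P_j$ be the space of polynomials of degree at most $j$ over $\C(T)$. For the nondegenerate pairing $\sum_i s_1(x_i)s_2(x_i)/b'(x_i)$ on polynomials modulo $b$, the orthogonal of $\mathcal P_j$ is $\mathcal P_{\deg b-2-j}$. So, for a polynomial $\nu$,
\begin{equation}\label{apolar}
\lambda(\nu\mathcal P_j)=0\quad\Longrightarrow\quad h\nu\equiv\ell\,b'\pmod b\quad\text{for some }\ell\in\mathcal P_{\deg b-2-j}.
\end{equation}

\begin{proposition}\label{van2}
In case (ii) of Proposition \ref{quot}, if $S$ is not of general type, then $\eta=0$.
\end{proposition}

\begin{proof}
Contract the vertical $\phi$-exceptional curves of $X$, and let $Y$ be the quotient by $\iota$. By Theorem \ref{elliptic}, $Y$ is ruled over $\P^1$, the exceptional curve $\sigma$ of $\mu\colon Y\to V$ is a section, and the branch curve is $B_Y\sim2L_Y$ with $B_Y\cdot f=4$. The points of $W$ over $\mu(\sigma)$ have index at least $3$, so they differ from $P$. We put $\sigma$ at $x=\infty$. Then $\deg b=4$, and $\deg h\leq1$ because $h\,dx^2/b$ has at most a simple pole at infinity.

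We have $\mu^*D=K_Y+L_Y+\epsilon\sigma$ with $0<\epsilon<1$. Thus $(K_Y+\sigma+L_Y)\cdot\sigma<0$, and adjunction gives $0\leq L_Y\cdot\sigma<2$. Intersecting the effective class $\mu^*D-(p_g-1)f$ with the nef class $f+\sigma/|\sigma^2|$, we get $|\sigma^2|>p_g-1$. Hence $\lfloor\mu^*L\rfloor=L_Y$ and $\mu_*\O(L_Y)=\O(L)$. Also $R^1\mu_*\O(L_Y)=0$ by Kawamata--Viehweg vanishing, since $L_Y-K_Y-\epsilon\sigma\equiv_\mu B_Y$ is $\mu$-nef. So the rank $3$ bundle $\mathcal E=f_*\O(L_Y)$ has $\chi(\mathcal E)\geq\chi(L)\geq10$, that is, $\deg\mathcal E\geq7$.

Consider the symmetric form $\lambda(s_1s_2)$ on $\mathcal E$, with values in $\O_{\P^1}(-1)$, and let $\mathcal E_0$ be its radical. Since $\mathcal E/\mathcal E_0$ injects into its dual, its degree is at most $0$. So $\deg\mathcal E_0\geq7$, and $\mathcal E_0(-2)$ has a nonzero section. This section vanishes on $\sigma$, because $(L_Y-2f)\cdot\sigma<0$. Thus it gives a nonzero $\nu\in\mathcal P_1$ with $\lambda(\nu\mathcal P_2)=0$. By \eqref{apolar}, $h\nu$ is a constant multiple of $b'$. As $\deg h\nu\leq2<\deg b'$, we conclude that $h=0$.
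\end{proof}

The last case uses the relative canonical algebra of a genus $2$ fibration, in the spirit of \cite{CP06}.

\begin{proposition}\label{van3}
In case (ii) of Proposition \ref{quot}, let $S$ be of general type. After an arbitrarily small equivariant $\Q$-Gorenstein deformation of $W$, we have $\eta=0$ for all choices of $P$ and $\eta$.
\end{proposition}

\begin{proof}
A very general point of $W$ lies on an irreducible curve $F$ with $K_W\cdot F\leq2$. Its image $F_S\subset S$ has $K_S\cdot F_S\leq K_W\cdot F$. Since $K_S^2\geq2p_g-4>4$, the Hodge index theorem forces $F_S^2=0$ and $K_S\cdot F_S=2$. So $F_S$ is a fiber of a genus $2$ fibration, and its transform in $X$ misses $C$ and the $\pi$-exceptional curves. If $F$ passed through a Du Val point, we would have $F^2\geq\frac12$, whereas $F^2\leq4/K_W^2$. So the fibration descends to $W$. Its hyperelliptic involution is $\iota$, since the canonical map has degree $2$. We obtain a ruling $f\colon Y=V\to T$ with $D\cdot f=1$ and $\chi_0=1-g(T)$. Here $\deg b=6$ and $\deg h\leq2$.

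Let $m=Z\cdot D=K_W^2-p$. The sheaf $\mathcal Z=f_*\O(Z)$ is a line bundle with $\chi(\mathcal Z)\geq\chi(Z)=\chi_0+m$. Since $Z-f^*\mathcal Z$ is effective and $D$ is ample, it follows that $\deg\mathcal Z=m$ and $Z\sim f^*\mathcal Z$. Let $\mathcal E=f_*\O(2D)$, which has rank $3$. As $B\sim6D-2Z$, multiplication gives a map $\mathrm{Sym}^3\mathcal E\otimes\mathcal Z^{-2}\to f_*\O(B)$. By \eqref{RR} and Lemma \ref{irr},
\[\deg\mathcal E-2m\geq\chi(2D)-3\chi_0-2m=3p-K_W^2-2\chi_0\geq2g(T)+3.\]

Take a basis $y_1,y_2,y_3$ of $\mathcal P_2$ adapted to the Harder--Narasimhan filtration of $\mathcal E$, with slopes $\mu_1\geq\mu_2\geq\mu_3$. Let $\mathcal E'$ be the part of $\mathrm{Sym}^3\mathcal E$ with slopes at least $\mu_1+\mu_2+\mu_3=\deg\mathcal E$. Then $\mathcal E'\otimes\mathcal Z^{-2}$ has slopes at least $2g(T)+3$. So it is globally generated and killed by $\lambda$. Generically it contains all $y_1y_iy_j$ with $i\leq2$. Now $y_1\mathcal P_2+y_2\mathcal P_2$ contains $\ell_0\mathcal P_3$, where the linear form $\ell_0$ is the common factor of the binary forms $y_1,y_2$ if there is one, and is arbitrary otherwise. Thus the cubic $\nu=y_1\ell_0$, which does not depend on $b$, has two properties: $\lambda(\nu\mathcal P_3)=0$, and the $\C(T)$-span of $H^0(V,2L)$ contains $\nu\mathcal P_3$.

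We claim that for a general section of $2L$, the two partial derivatives of its binary sextic are linearly independent modulo $\nu$. This is an open condition, so it is enough to verify it for one sextic $b+\nu s$ with $s\in\mathcal P_3$. Its derivatives are congruent to $\partial_ib+s\,\partial_i\nu$. If $\nu$ is not a cube, the $\partial_i\nu$ are independent, and a general multiple of an $s$ prime to $\nu$ works. If $\nu=x^3$, write the sextic as $\sum b_ix^i$. The derivatives become $b_1+2b_2x+3b_3x^2$ and $6b_0+5b_1x+4b_2x^2$. Since $b$ is squarefree, $(b_0,b_1)\neq(0,0)$, and a general $b_3$ works.

Now move the section of $2L$ which defines the algebra $\O_V\oplus\O_V(-L)$ to a general nearby one. By \eqref{split} this is an equivariant $\Q$-Gorenstein deformation with the same $V$ and $L$. The involution stays admissible, since the characters of the local equations do not change. For the new surface, \eqref{apolar} gives $h\nu=\ell b'-6\ell'b$ with $\ell\in\mathcal P_1$, as both sides have degree at most $5$. The right side is a combination of the two partial derivatives. By the claim $\ell=0$, and so $h=0$.
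\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{proofmain}

Suppose $W$ has a smoothing. The general fiber has the same $K^2$ and $p_g$, so it has a canonical involution with ruled quotient. After a base change this involution extends to the whole family, because stable limits are unique (cf. \cite[Section 5]{MNU}). It acts as $-1$ on $H^2(\O)$ of the general fiber, and these spaces form a vector bundle, so it does the same on $W$. By Lemma \ref{local}(a) it is admissible.

Conversely, let $\iota$ be admissible. The smoothable surfaces form a closed subset of the KSBA moduli space, so we may first make the deformation of Proposition \ref{van3} when it is needed. By Propositions \ref{van1}--\ref{van3}, Lemma \ref{def} applies for every $P$. Thus $\Def^\iota(W)$ is smooth. At each singular point consider the constant term of the deformed equation, or the coefficient of $z$ at the Du Val points of Lemma \ref{local}(c). Each of these functions has nonzero differential on $\Def^\iota(W)$. On a general disc through the origin they all vanish to order one, and then the general fiber is smooth. \qed

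\section{Classification for $K^2=2p_g-3$}\label{s5}

Let $K_W^2=2p_g-3$ with $p_g\geq5$, so that $K_W^2<3p_g-7$. We assume that $W$ has an admissible involution and that $C\neq0$, and we put $r=p_g+1$.

\subsection{The shape of the configuration}

The first lemma was announced in \cite{MNU}, and proved in \cite{R14} for one Wahl singularity.

\begin{lemma}\label{gt}
If $S$ is of general type, then $X=S$ and $C$ is one chain $\mathbf i_e$.
\end{lemma}

\begin{proof}
We have $K_W^2-K_S^2=K_S\cdot\pi_*\Delta+\phi^*K_W\cdot(K_X-\pi^*K_S)>0$. By Noether's inequality this number is $1$, and then $|K_S|$ is base point free \cite{H76}. Suppose $K_S\cdot\bC\leq1$. Then $\bC$ consists of $(-2)$-curves and at most one curve which the canonical map sends isomorphically onto a line. That curve is smooth on the canonical model, so it meets each fundamental cycle at most once. Hence $\bC$ has simple normal crossings and no cycles, and Proposition \ref{ineq} gives $K_W^2\leq K_S^2$. So $K_S\cdot\bC\geq2$. By \eqref{coef}, the first formula forces $X=S$ and $K_S\cdot C=2$. Now use Proposition \ref{chains}(ii).
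\end{proof}

From now on $S$ is elliptic. Suppose that $\pi$ blows up a node of $\bC$. All centers over it are nodes. So the curves over it correspond to primitive vectors in the cone spanned by a lattice basis $\theta,\theta'$, which stands for the two branches. Those not in $C$ are $(-1)$-curves. The next observation is close to \cite[Section 2]{FRU23}.

\begin{lemma}\label{concave}
Let $T$ be a T-chain with an end meeting a $(-1)$-curve over this node. Identify the lattices along these two curves. Then the form $w$ of $T$ satisfies $w(\theta),w(\theta')\geq1$. In particular, $w=1$ only on curves coming from $S$, and there is exactly one $(-1)$-curve over the node.
\end{lemma}

\begin{proof}
Assign to each vector its log discrepancy over $W$, and extend piecewise linearly. This function is positive, and it is concave because $K_W$ is nef. So it is bounded above by its linear piece $w/n$. It follows that $w\geq2$ on vectors interior to the cone, so no T-chain lies entirely over the node.
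\end{proof}

\begin{proposition}\label{shape}
Either $X=S$ and $C=\mathbf c$, or $\bC$ is a nodal tree containing two sections $\Gamma$ and $\iota\Gamma$. In the second case $X\neq S$, and all blow-ups are over nodes of the path from $\Gamma$ to $\iota\Gamma$.
\end{proposition}

\begin{proof}
We have $C\cdot F=2$ by Theorem \ref{elliptic}. If $b_0(\bC)=2$, each component consists of a section and proper parts of fibers, and Proposition \ref{ineq} gives $K_W^2=2p_g-4$. So $\bC$ is connected, $K_S\cdot\bC=2p_g-2$, and equality holds in Proposition \ref{ineq}. Therefore the $\pi$-exceptional curves not in $C$ are $(-1)$-curves, and they join the T-chains into a tree.

Every point of multiplicity at least $3$ on any $C_i$ is then ordinary. A tacnode is impossible, since two blow-ups would leave an isolated $(-2)$-curve in $C$. Blowing up any other double point which is not a node gives a tacnode or a nonordinary triple point. So $\bC$ has only ordinary singularities and no cycles, and its vertical components are $(-2)$-curves.

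Suppose $X\neq S$, and let $T$ be a leaf of the tree with only vertical curves. If its $(-1)$-curve lies over a point of multiplicity at least $3$, then $K_X\cdot T=1$, which is impossible. So it lies over a node. As $T$ cannot end with $2$ on both sides, the $(-1)$-curve meets an end of $T$. The vector $v_0$, the vectors of the curves of $T$ coming from $S$, and $\theta'$ are in arithmetic progression. The form $w$ equals $n\geq2$ on the first and $1$ on an intermediate one. Hence $w(\theta')\leq0$, against Lemma \ref{concave}.

So each leaf contains a horizontal curve. If $X\neq S$, there are thus two sections and the tree is a path between them, as claimed. If $X=S$, then $C$ is a single chain. It cannot contain two sections, since $\iota$ would reverse it and its index would be $2$. So it consists of a double section with self-intersection $-2p_g$ and $(-2)$-curves, and $C=\mathbf c$.
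\end{proof}

\subsection{Two sections}

Let $\Gamma=\Theta_0,\Theta_1,\ldots,\Theta_m,\Theta_{m+1}=\iota\Gamma$ be the path, read from left to right. We have $\Gamma^2=-r$. Each T-chain is a segment of the total transform of the path, with at most one \textit{tail}: a string of $(-2)$-curves off the path, attached to an end of the segment. A tail is \textit{inner} if it is attached to a vertical curve. Let $T_0$ be the chain containing $\Gamma$.

We give $\Theta_i$ the vector $(i,1)$. A $(-1)$-curve has a primitive vector $(x,y)$ with $y\geq2$, and we call $x/y\in\Q/\Z$ its \textit{slope}. The involution changes the sign of slopes. If the $(-1)$-curve meets $\Theta_i$ from the left, then its slope is $-1/y$, and the blow-ups over that node lower $\Theta_i^2$ by $y-1$.

We say that a chain is \textit{flat} if $w(x,y)=y$. By Lemma \ref{concave}, a vertical chain without tail is flat. Its two neighboring $(-1)$-curves have the same slope, whose denominator is the index. Two flat chains are never adjacent, since $K_W$ would be zero on the $(-1)$-curve between them.

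\begin{lemma}\label{block}
Let $T$ consist of a tail of length $a\geq0$, followed by $\Theta_i$ and the rest of its segment to the right. Suppose that $\Theta_i^2=-s\leq-3$ before the blow-ups on its right. Let $(x,y)$ be the $(-1)$-curve on the right of $T$. Then one of the following holds:
\begin{itemize}
\item[(I)] $T$ is flat, $y=n=(a+1)(s-2)+1$, and $x/y=i+d-(a+1)/n$.
\item[(II)] $s\geq4$ and the slope is $1/y$. If $y=2$, then $T=[2^{s-3},s+1]$ or $T=[2,s,2^{s-5},3]$.
\end{itemize}
\end{lemma}

\begin{proof}
We translate so that $i=0$. Then $v_0=(0,1)+(a+1)(-1,s-2)$. The form $w$ is affine along the tail, so it is larger than $1$ there. By Lemma \ref{concave}, it equals $1$ at some $(j,1)$ with $j\geq0$, and $w(j+1,1)\geq1$. Hence $w(x,y)=\xi x+y$ with $\xi\geq0$. Proposition \ref{chains}(iii) gives
\[n=(a+1)(s-2-\xi)+1,\qquad x=dn-a-1,\qquad y=n-\xi x,\]
and $\xi\leq s-3$ since $n\geq2$. The case $\xi=0$ is (I). If $\xi\geq1$, then $y>0$ forces $d=1$. So $x=(a+1)(s-3-\xi)+1$ and $y=a+1-(\xi-1)x$. Either $\xi=1$, $y=a+1$ and $x\equiv1\pmod y$, or $\xi=s-3$ and $x=1$. For $y=2$ these give $(a,x)=(1,2s-7)$ and $(a,x)=(s-3,1)$, which are the chains in (II).
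\end{proof}

We will use the following consequence.

\smallskip
\noindent$(*)$ \textit{Let $T\neq T_0$ be the first chain with an inner tail, and suppose that the $(-1)$-curve on its left has slope $-1/y$ with $y\geq3$. Then $T_0$ is flat and adjacent to $T$, we have $y=p_g$, and $T_0$ resolves $\frac{1}{dp_g^2}(1,dp_g-1)$, where $\Theta_d$ is the first curve of the path in $T$.}

\smallskip
Indeed, the $(-1)$-curve after $T_0$ has the same slope. So $T_0$ is in case (I) with $s=r$ and $a=0$, and no flat chain can follow it.

\begin{proof}[Proof of the list in Theorem \ref{main3}]
By Theorem \ref{main1}, Lemma \ref{gt} and Proposition \ref{shape}, only the case of two sections remains. The sections meet fiber components of multiplicity one. In fibers $I_n$, $III$, $IV$, and whenever $m=1$, inner tails can only be attached to $\Theta_1$ or $\Theta_m$. Otherwise they are attached to branch vertices of the fiber. For $I_n^*$ these are $\Theta_2$ and $\Theta_{m-1}$, and the tails have length one if these two curves differ. For $III^*$ and $IV^*$ it is the middle of the path, and the tail has length at most two. By symmetry there are three cases.

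\textit{One inner tail, at the middle curve $\Theta_i$.} Its chain $T$ is invariant, so its segment is just $\Theta_i$. The neighboring slopes are $\mp1/y$, so $T=[2y,2^{2y-4}]$ with $y\geq3$. By $(*)$ we have $T=\mathbf c$. The tail has length at least $6$, so $i\leq2$. We obtain $\mathbf c$ and a pair of $\mathbf a_i$.

In the other two cases the middle of the path in $X$ is a $(-1)$-curve or a flat chain. By symmetry the slope there is $1/2$, so such a chain is some $\mathbf i_e$. Let $T$ be the chain with an inner tail in the left half, or $T=T_0$ if there is none. Then $T$ is followed by a $(-1)$-curve with $y=2$, and there is at most one chain $\mathbf i_e$ between $T$ and $\iota T$.

\textit{No inner tail.} By Lemma \ref{block} with $s=r$, the chain $T_0$ is $\mathbf a_1$ or $\mathbf b$.

\textit{Inner tails at $\Theta_i$ and $\iota\Theta_i$, with $i\leq2$.} If $T=T_0$, then $T=[r,2^{i-1},3,2^a]$. Proposition \ref{chains}(i) forces $a=r-3>1$, so $i=1$ and $T=\mathbf a_2$. Let $T\neq T_0$. Suppose the tail is at the right end of the segment. Then Lemma \ref{block}, read from right to left with $s=3$, shows that $T$ is flat and that the slope on its left is $-1/(a+2)$. By $(*)$, two flat chains would be adjacent. So the tail is at the left end, and the segment has more than one curve. If $-1/y$ is the slope on the left, Lemma \ref{block} with $s=y+1$ gives $y\geq3$ and $T=[2,s,2^{s-5},3]$. By $(*)$ we have $T=\mathbf b$ and $T_0=\mathbf a_i$.
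\end{proof}

\subsection{Existence}

Consider the minimal elliptic surface $S$ given by
\[y^2=x\big(x^2+tA_1(t)x+t^2A_2(t)\big),\qquad\deg A_1=2r-1,\quad\deg A_2=4r-2,\]
with $A_1,A_2$ general subject to one of the conditions below. It has $p_g=r-1$ and a fiber $I^*_{2r-6}$ over $t=0$. Let $\Gamma$ be the zero section, $\Gamma'$ the section $(0,0)$, and $\iota$ the map $Q\mapsto\Gamma'-Q$. It exchanges the two sections and acts as $-1$ on $H^0(K_S)$.

\smallskip
(1) Let $t^{r-3}$ divide $A_2$. The sections meet opposite ends of the fiber, so $m=2r-3$. The two remaining components are taken as tails. Blow up $\Theta_1\cap\Theta_2$ a total of $r-2$ times, always on $\Theta_2$. Blow up $\Theta_{r-2}\cap\Theta_{r-1}$ once, and do the same on the right half. We obtain the chains
\[\mathbf a_2-(1)-\mathbf b-(1)-[4]-(1)-\mathbf b-(1)-\mathbf a_2.\]

(2) Let $t^{2r-6}$ divide $A_1^2-4A_2$. Now $m=3$, and the other $2r-6$ double components form a tail at $\Theta_2$. The same $r-2$ blow-ups on each side of $\Theta_2$ give
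\[\mathbf a_2-(1)-\mathbf c-(1)-\mathbf a_2.\]

The degrees of $K_X+\Delta$ on the $(-1)$-curves are $\frac1{p_g}-\frac1{2p_g-3}$ and $\frac1{2(2p_g-3)}$ in (1), and $\frac1{p_g}-\frac1{2p_g-2}$ in (2). All are positive. As $K_X+\Delta$ is equivalent to an effective $\Q$-divisor supported on $C$ and the special fiber, it is nef. Its square is $2p_g-3$ by the count in Proposition \ref{ineq}. Contracting $C$ and the $(-2)$-curves disjoint from it, we obtain $W$ with $K_W$ ample, and $\iota$ descends to $W$.

The only fixed non-Du Val point is $[4]$ or $\mathbf c$, whose index is even. The middle curve of the path has a fixed point which lies on no other component of $\bC$. Since $|K_S|$ is base point free, $\iota$ is a reflection there. So a pointwise fixed curve of $W$ passes through the singular point, and $\iota$ is admissible by Lemma \ref{local}(c).

By Propositions \ref{van1} and \ref{van2}, Lemma \ref{def} applies to $W$ itself, with $P$ the point $[4]$ in (1). Therefore the orbits of non-Du Val points can be deformed independently. Each can be kept or smoothed, and $\mathbf a_2$ can be deformed to $\mathbf a_1$. The resulting surfaces have admissible involutions, so they are smoothable by Theorem \ref{main1}. This completes the proof of Theorem \ref{main3}. \qed

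\end{document}
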